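# The diffusion threshold in the non-symmetric FVM–BEM coupling is a corner effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erath and Schorr proved convergence of the non-symmetric finite volume–boundary element coupling for parabolic–elliptic problems when the diffusion exceeds $C_K/4$ throughout the domain. We show that their scheme needs only a smaller, explicit bound at the corners. After adding boundary unknowns near the corners, boundedly many on quasi-uniform meshes, it needs no threshold at all. On such meshes the error estimate holds in the full parabolic energy norm. Conversely, on every polygon the unmodified scheme diverges for small diffusion on some quasi-uniform mesh family, and the stationary Johnson–Nédélec coupling is not always stable.

## 1. Setting and results

### 1.1 The problem and the scheme

Let $\Omega\subset\mathbb R^2$ be a polygon with connected Lipschitz boundary $\Gamma$ and $\operatorname{diam}\Omega<1$. Its corners form the set $Z=\{z_j\}$ and have interior angles $\theta_j\ne\pi$. Put $H=H^1(\Omega)$, and write $\|\cdot\|_0,\|\cdot\|_1$ for the norms of $L^2(\Omega)$ and $H$. Let $V,K$ be the Laplace single and double layer operators, and let $D=\frac12-K$.

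The diffusion matrix $A$ is symmetric and bounded, with $A\ge\lambda I$ and $\lambda>0$. It is Lipschitz on each mesh triangle, with a mesh-independent constant. Let $b\in W^{1,\infty}(\Omega)^2$ and $c\in L^\infty(\Omega)$, and set
$$a(v,w)=(A\nabla v-bv,\nabla w)+(cv,w)+\langle(b\cdot n)_+v,w\rangle_\Gamma .$$
The data are $u^0\in L^2(\Omega)$, $f\in L^2(L^2(\Omega))$, $g_1\in L^2(H^{1/2}(\Gamma))$ and $g_2\in L^2(L^2(\Gamma))$, where time ranges over $(0,T)$. The problem of [ES] is to find $u,\phi$ with $u(0)=u^0$ and
$$
\begin{aligned}
\langle\dot u,w\rangle+a(u,w)-\langle\phi,w\rangle_\Gamma&=\ell(w):=(f,w)+\langle g_2,w\rangle_\Gamma\quad(w\in H),\\
V\phi+Du&=Dg_1 .
\end{aligned}\tag{1}
$$

Let $\mathcal T_h$ be shape-regular triangulations of mesh size $h$, and let $S_h$ be the continuous piecewise affine functions. Let $\Pi$ be the $L^2$-projection onto $S_h$. Denote by $\mathcal E$ the set of boundary edges and by $h_{\min}$ their minimal length. The function $I^*w$ equals $w(a_i)$ on the barycentric control volume $\omega_i$ of the node $a_i$. Put $m_h(v,w)=(v,I^*w)$, $\ell_h(w)=\ell(I^*w)$ and
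$$a_h(v,w)=\sum_i w(a_i)\Big[\int_{\partial\omega_i\setminus\Gamma}(bv-A\nabla v)\cdot n+\int_{\partial\omega_i\cap\Gamma}(b\cdot n)_+v+\int_{\omega_i}cv\Big].$$
All results also cover the upwind version, in which $v$ in the interior convective flux is replaced by a convex combination of the two adjacent nodal values.

Let $X_h$ be the piecewise constants on a refinement $\mathcal F$ of $\mathcal E$. A *trial pair* is a pair $(v,\psi)\in H^1(S_h)\times L^2(X_h)$ with $v(0)=\Pi u^0$. The semi-discrete scheme seeks a trial pair with
$$
\begin{aligned}
m_h(\dot u_h,w)+a_h(u_h,w)-\langle\phi_h,w\rangle_\Gamma&=\ell_h(w)&&(w\in S_h),\\
\langle\xi,V\phi_h+Du_h-Dg_1\rangle_\Gamma&=0&&(\xi\in X_h).
\end{aligned}\tag{2}
$$
For $\mathcal F=\mathcal E$ we have $\langle\phi_h,w\rangle=\langle\phi_h,I^*w\rangle$, so (2) is exactly the scheme of [ES]. On a subdivided edge, the boundary flux is shared between the two control volumes with hat function weights, so the scheme remains conservative.

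The fully discrete scheme is the backward Euler variant of [ES]. Take a time grid $t_n$ with steps $\tau_n\le\tau$. Trial pairs now have $v$ piecewise affine and $\psi$ piecewise constant in time. Equations (2) are imposed after applying the averages
$$\widehat g^{\,n}=\int_0^1 g(t_{n-1}+s\tau_n)(6s-2)\,ds .$$
We assume $\tau_{n+1}\le\kappa\tau_n$ for a fixed $\kappa$. This gives $\|v\|_{L^2(H)}^2\le C\sum_n\tau_n\|v(t_n)\|_1^2$ for piecewise affine $v$ with $v(0)=0$, an inequality on which [ES] also relies.

### 1.2 Previous results

Erath and Schorr [ES] assume $\frac12\operatorname{div}b+c>0$ and $\lambda>C_K/4$. Here $C_K\in[\frac12,1)$ is the contraction constant of $\frac12+K$. For $\mathcal F=\mathcal E$ and small $h$, they bound $\|u-u_h\|_{L^2(H)}+\|\phi-\phi_h\|_{L^2(H^{-1/2})}$ by a multiple of
$$
\begin{aligned}
\mathcal R(v,\psi)={}&\|u-v\|_{L^2(H)}+\|\dot u-\dot v\|_{L^2(H')}+\|\phi-\psi\|_{L^2(H^{-1/2})}\\
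&+h\big(\|\dot v\|_{L^2(L^2)}+\|v\|_{L^2(H)}+\|f\|_{L^2(L^2)}\big)+h^{1/2}\|g_2-\bar g_2\|_{L^2(L^2(\Gamma))}
\end{aligned}
$$
for every trial pair, where $\bar g_2$ is the edgewise mean of $g_2$. They do not control the error in $\dot u$. For finite elements with $A=I$, that error is controlled in [EES].

The threshold comes from the stationary coupling of Johnson and Nédélec [JN]. Sayas [Sa] proved its stability on polygons. Steinbach [St] obtained ellipticity for $\lambda>1/4$, and Of and Steinbach [OS] for $\lambda>C_K/4$; see [EOS] for finite volumes. Ferrari [Fe] optimized the relative weight of the two equations and obtained an optimal ellipticity condition in terms of $C_K$.

It is known that the bound on $A$ is needed only near $\Gamma$ on fine meshes [FS]. It can be dropped if $\Gamma$ is smooth [JN], or if the boundary mesh is sufficiently finer than the volume mesh along all of $\Gamma$ [We]. To my knowledge, it has remained open whether a threshold is needed on polygons for discrete *stability*, as opposed to ellipticity. This is the question in the title of [OS].

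### 1.3 New results

Define
$$\lambda_*(\theta)=\frac{\pi-\sqrt{\theta(2\pi-\theta)}}{4\pi-2\sqrt{\theta(2\pi-\theta)}} .$$

**Theorem 1.** There is $c_\Omega>0$, depending only on $\Omega$, with the following property. Assume one of these two conditions.

**(a)** Near each corner $z_j$ we have $A\ge\mu_jI$ for some $\mu_j>\lambda_*(\theta_j)$. Here $\mathcal F$ is arbitrary, and $\mathcal F=\mathcal E$ is allowed.

**(b)** The constant $\lambda>0$ is arbitrary and, with $\delta=\min\{c_\Omega\lambda,\frac12\}$,
$$|F|\le\max\{\delta\operatorname{dist}(F,Z),\ \delta^2h_{\min}\}\qquad(F\in\mathcal F).\tag{3}$$

Then for sufficiently small $h$ and $\tau$, the semi-discrete and fully discrete schemes are uniquely solvable, and for every trial pair
$$\|u-u_h\|_{L^\infty(L^2)}+\|u-u_h\|_{L^2(H)}+\|\phi-\phi_h\|_{L^2(H^{-1/2})}\le C\,\mathcal R(v,\psi).\tag{4}$$
On quasi-uniform triangulations, also $\|\dot u-\dot u_h\|_{L^2(H')}\le C\,\mathcal R(v,\psi)$. The constants are independent of $h,\tau,\mathcal F$ and the data. No sign condition on $\frac12\operatorname{div}b+c$ is needed.

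Condition (3) can be met by adding at most $C_\Omega\delta^{-1}\log\big(h/(\delta h_{\min})\big)$ elements to $\mathcal E$. On quasi-uniform triangulations this number is bounded independently of $h$.

The hypothesis of [ES] implies (a); see the end of Section 3. For a rectangle or an L-shape, [ES] requires at least $\lambda>3/16$ everywhere. Condition (a) holds if $A\ge0.06\,I$ near the corners, however small $A$ is elsewhere.

The next theorem shows that some hypothesis of this kind is necessary.

**Theorem 2.** Let $\mathcal F=\mathcal E$. For every polygon $\Omega$ there is $\varepsilon_0>0$ such that the following hold.

**(i)** There is a shape-regular, quasi-uniform family $\mathcal T_h$ with the following property. If $\|A\|_\infty\le\varepsilon_0$ and $b,c$ are arbitrary, then for all small $h$ the homogeneous scheme (2) has a nonzero solution $u_h=e^{\zeta_ht}y_h$ with $\zeta_h\ge h^{-2}$. Moreover, for some $u^0\in C^\infty(\overline\Omega)$ and zero remaining data, $\|u_h\|_{L^2(L^2)}$ is unbounded as $h\to0$.

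**(ii)** Let $A=\varepsilon I$ with $0<\varepsilon\le\varepsilon_0$, and let $b=0$, $c=0$. There is a shape-regular, quasi-uniform sequence of meshes, with $h\to0$, on which the inf-sup constants of the stationary coupling tend to zero.

In (ii), the finite volume matrix coincides with the classical Johnson–Nédélec matrix.

The meshes in Theorem 2 have fixed but possibly large shape constants. We do not claim instability on uniform meshes, or optimality of $\lambda_*$. As in [ES], the constants in Theorem 1 depend on the coefficients.

## 2. The boundary operators

We use the following standard facts [Co, Ve, Mc]. The map $V:H^{s-1/2}(\Gamma)\to H^{s+1/2}(\Gamma)$ is an isomorphism and $K$ is bounded on $H^{s+1/2}(\Gamma)$, for $|s|\le\frac12$. Also $KV=VK'$. Hence $K$ is self-adjoint for the equivalent inner product $(v,w)_*=\langle V^{-1}v,w\rangle$ on $H^{1/2}(\Gamma)$.

Let $\tilde v$ be the harmonic extension of $v$ to both sides of $\Gamma$, bounded at infinity. Then $(\cdot,\cdot)_*=\mathfrak i+\mathfrak e$, where
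$$
\begin{aligned}
\mathfrak i(v,w)&=((I-D)v,w)_*=\int_\Omega\nabla\tilde v\cdot\nabla\tilde w,\\
\mathfrak e(v,w)&=(Dv,w)_*=\int_{\mathbb R^2\setminus\overline\Omega}\nabla\tilde v\cdot\nabla\tilde w+\|1\|_*^2\,\tilde v(\infty)\tilde w(\infty).
\end{aligned}
$$
The form $\mathfrak e$ is coercive, so for some $c_0>0$
$$c_0\le D\le1 .\tag{5}$$
Eliminating $\phi$ from (1) gives a parabolic equation with form $a+\mathfrak e$. By Lions' theorem, (1) is well posed for every $\lambda>0$, with $u\in L^2(H)\cap H^1(H')$.

Let $P$ be the $(\cdot,\cdot)_*$-orthogonal projection onto $VX_h$. Then $Pg=0$ if and only if the mean $\bar g_F$ vanishes for every $F\in\mathcal F$. The second equation of (2) reads $V\phi_h=PD(g_1-u_h)$. Thus the scheme replaces $\mathfrak e$ by
$$s_h(v,w)=(Dv,Pw)_* .$$

Let $k|_F=|F|$ and $r(x)=\operatorname{dist}(x,Z)$.

**Lemma 3.** With constants depending only on $\Omega$,
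$$\|k^{-1/2}q\|_{L^2(\Gamma)}\le C\|q\|_*\qquad\text{if }Pq=0,\tag{6}$$
$$\|v\|_{H^1(\Gamma)}\le Ch_{\min}^{-1/2}\|v\|_*\qquad(v\in S_h),\tag{7}$$
$$\|Pg\|_*^2\le C\sum_F|\bar g_F|^2\qquad(g\in H^{1/2}(\Gamma)),\tag{8}$$
$$\|r^{1/2}K'\psi\|_{L^2(\Gamma)}\le C\|\psi\|_{H^{-1/2}(\Gamma)}\qquad(\psi\in L^2(\Gamma)).\tag{9}$$

*Proof.* We use the Slobodeckij seminorm. If $\bar q_F=0$, then
$$\int_Fq^2=\frac1{2|F|}\iint_{F\times F}|q(x)-q(y)|^2\le\frac{|F|}2\,|q|^2_{H^{1/2}(F)} .$$
If $v$ is affine on $E$, then $|E|\int_E|v'|^2=|v|^2_{H^{1/2}(E)}$. Summation gives (6) and (7).

For (8), erect on each $F$ an isosceles triangle with a fixed small base angle. These triangles lie in $\Omega$ and have disjoint interiors. By scaling one reference function, choose $\beta_F\in H$ supported in the triangle, with mean $1$ on $F$ and $\|\beta_F\|_1\le C$. Then $Pg=P\sum_F\bar g_F\beta_F$, and the trace theorem gives (8).

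For (9), let $w$ be the single layer potential of $\psi$. Then $K'\psi$ is the average of the two normal derivatives of $w$. Choose $c_1\in(0,\frac12)$ so that each disc $B_x=B(x,c_1r(x))$, $x\in\Gamma\setminus Z$, meets $\Gamma$ in a diameter. The odd part of $w$ with respect to this diameter is harmonic in $B_x$ by reflection, and its normal derivative at $x$ is $K'\psi(x)$. The mean value property gives
$$r(x)|K'\psi(x)|^2\le Cr(x)^{-1}\int_{B_x}|\nabla w|^2 .$$
For fixed $y$, the points $x\in\Gamma$ with $y\in B_x$ satisfy $r(x)\simeq r(y)$ and form a set of length at most $Cr(y)$. Integrate over $\Gamma$ and apply Fubini's theorem. Since $\|\nabla w\|_{L^2(B)}\le C\|\psi\|_{H^{-1/2}}$ on a fixed large disc $B$, (9) follows. ∎

## 3. Two lower bounds for $s_h$

In this section $p=Pv$ and $q=v-p$, so $\|p\|_*,\|q\|_*\le\|v\|_*$.

**Proposition 4.** If (3) holds for some $\delta\in(0,\frac12]$, then
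$$s_h(v,v)\ge-C_\Omega\,\delta\,\|v\|_1^2\qquad(v\in S_h).$$

*Proof.* We have $s_h(v,v)=\frac12\|p\|_*^2-(Kv,p)_*$. Put $y=(I+2K)Kv$. Self-adjointness gives $(p,K^2v)_*=\|Kv\|_*^2-(q,K^2v)_*$. Expanding $\|p-y\|_*^2$ therefore yields the identity
$$s_h(v,v)=\tfrac12\|p-y\|_*^2+2\|Kv\|_*^2-\tfrac12\|y\|_*^2-2(q,K^2v)_* .$$
By (5), $0\le I+2K\le2(1-c_0)$. Hence
$$s_h(v,v)\ge2c_0\|Kv\|_*^2-2\langle g,q\rangle,\qquad g=V^{-1}K^2v=K'V^{-1}Kv .$$
By (9), $\|r^{1/2}g\|_{L^2}\le C\|Kv\|_*$. By the mapping properties and (7), $\|g\|_{L^2}\le Ch_{\min}^{-1/2}\|v\|_*$. Since $k\le\delta r+\delta^2h_{\min}$, (6) gives
$$|\langle g,q\rangle|\le C\|k^{1/2}g\|_{L^2}\|v\|_*\le C\delta^{1/2}\|Kv\|_*\|v\|_*+C\delta\|v\|_*^2 .$$
Young's inequality and the trace theorem finish the proof. ∎

Next choose smooth functions $\chi_j$, $j\ge0$, with $\sum_j\chi_j^2=1$. For $j\ge1$, let $\chi_j$ be supported in a small open disc about $z_j$ in which $\Omega$ is a sector. Let $\chi_0$ vanish near $Z$ and equal $1$ outside these discs.

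**Proposition 5.** For each $\eta>0$ there are $h_\eta,C_\eta>0$ such that, for $h\le h_\eta$ and any $\mathcal F$,
$$s_h(v,v)\ge-\sum_{j\ge1}\lambda_*(\theta_j)\|\chi_j\nabla v\|_0^2-\eta\|v\|_1^2-C_\eta\|v\|_0^2\qquad(v\in H).$$

*Proof.* Call a term *negligible* if, for each $\eta>0$ and all sufficiently small $h$, its modulus is at most $\eta\|v\|_1^2+C_\eta\|v\|_0^2$. A fixed compact operator $\mathcal C$ on $H^{1/2}(\Gamma)$ satisfies Ehrling's inequality
$$\|\mathcal Cw\|_*\le\eta\|w\|_*+C_\eta\|w\|_{L^2(\Gamma)} .$$
Moreover $\|v\|_{L^2(\Gamma)}^2\le C\|v\|_0\|v\|_1$, and $\|q\|_{L^2(\Gamma)}\le Ch^{1/2}\|v\|_*$ by (6). So $\|\mathcal Cv\|_*\|v\|_*$ and $\|\mathcal Cq\|_*\|v\|_*$ are negligible.

*Step 1: localization.* By harmonicity,
$$\mathfrak i(\chi_jv,w)-\mathfrak i(v,\chi_jw)=\int_\Omega\nabla\chi_j\cdot(\tilde v\nabla\tilde w-\tilde w\nabla\tilde v).$$
This form is compact by Rellich's theorem. The same holds for $\mathfrak e$, because $\nabla\chi_j$ has compact support and the terms at infinity have finite rank. Put $v_j=\chi_jv$ and $p_j=\chi_jp$. Up to negligible terms,
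$$s_h(v,v)=\mathfrak e(v,p)=\sum_j\mathfrak e(v_j,p_j),\qquad (v_j-p_j,p_j)_*=(\chi_j^2q,p)_* .$$
Since $\bar q_F=0$, the mean of $\chi_j^2q$ on $F$ has modulus at most $C|F|^{1/2}\|q\|_{L^2(F)}$. By (8) and (6), $\|P(\chi_j^2q)\|_*\le Ch\|v\|_*$. Hence $(v_j-p_j,p_j)_*$ is negligible.

*Step 2: local spectra.* Let $H_j\subset H^{1/2}(\Gamma)$ consist of the functions supported in $\operatorname{supp}\chi_j$. Let $D_j$ be the self-adjoint operator representing $\mathfrak e$ on $(H_j,(\cdot,\cdot)_*)$. Set $\theta_0=\pi$, $\rho_j=|1-\theta_j/\pi|$ and $t_\pm=(1\pm\rho_j)/2$. We claim that the essential spectrum of $D_j$ lies in $[t_-,t_+]$.

For $j=0$, the dual of (9) gives $\|Kw\|_*\le C\|w\|_{L^2(\Gamma)}$ on $H_0$. So $D_0-\frac12$ is compact.

For $j\ge1$, take a cutoff $0\le\xi\le1$ supported in the disc and equal to $1$ on $\operatorname{supp}\chi_j$. For $w\in H_j$, the function $\xi\tilde w|_\Omega$ has trace $w$. Its Dirichlet integral is at most $\mathfrak i(w,w)$ plus a compact quadratic form.

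Transfer this function to the exterior sector by the map that preserves $|x-z_j|$, is affine in the angle, and fixes both rays. The Dirichlet integral grows by at most the factor
$$\max\Big\{\frac{2\pi-\theta_j}{\theta_j},\frac{\theta_j}{2\pi-\theta_j}\Big\}=\frac{t_+}{t_-} .$$
Dirichlet's principle gives $\mathfrak e\le(t_+/t_-)\mathfrak i$ on $H_j$, modulo a compact form. The same argument applies with $\mathfrak e$ and $\mathfrak i$ exchanged. Since $\mathfrak e+\mathfrak i=(\cdot,\cdot)_*$, the claim follows.

*Step 3: a separate weight at each corner.* We use a local version of Ferrari's weighting [Fe]. Put $\beta_j=1-\frac12\sqrt{1-\rho_j^2}$ and $\lambda_j=\lambda_*(\theta_j)=(2\beta_j-1)/(4\beta_j)$. Completing the square gives
$$\mathfrak e(v_j,p_j)-\beta_j(v_j-p_j,p_j)_*\ge-\frac{\|(D_j-\beta_j)v_j\|_*^2}{4\beta_j}.\tag{10}$$
Direct expansion shows that
$$4\beta_j\lambda_j(1-t)-(t-\beta_j)^2=(t-t_-)(t_+-t).$$
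By Step 2 and the spectral theorem, the right side of (10) is at least $-\lambda_j\mathfrak i(v_j,v_j)$, up to a compact quadratic form. Finally $\mathfrak i(v_j,v_j)\le\|\nabla(\chi_jv)\|_0^2$, which equals $\|\chi_j\nabla v\|_0^2$ up to a negligible term. Sum over $j$, using Step 1 and $\lambda_0=0$. ∎

*Comparison with [ES].* By [PP], the essential spectrum of $2K$ on $H^{1/2}(\Gamma)$ is $[-\max_j\rho_j,\max_j\rho_j]$. Hence $C_K\ge(1+\rho_j)/2$, and
$$4\lambda_*(\theta_j)=2-\beta_j^{-1}<\beta_j\le(1+\rho_j)/2\le C_K .$$

## 4. Proof of Theorem 1

We use the following finite volume facts from [EOS, Lemmas 3, 5, 7] and [ES, Sections 3–4]. The form $m_h$ is an inner product on $S_h$, uniformly equivalent to that of $L^2$. For $v,w\in S_h$, with or without upwinding,
$$
\begin{gathered}
\|w-I^*w\|_0\le h\|w\|_1,\qquad |(a-a_h)(v,w)|\le Ch\|v\|_1\|w\|_1,\\
|(\ell-\ell_h)(w)|\le C\big(h\|f\|_0+h^{1/2}\|g_2-\bar g_2\|_{L^2(\Gamma)}\big)\|w\|_1 .
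\end{gathered}\tag{11}
$$
These consistency estimates use neither a diffusion threshold nor a sign condition.

**Gårding inequality.** Let $B_h=a_h+s_h$. The terms of $a(v,v)$ containing $b$ or $c$ are bounded by $C\|v\|_0\|v\|_1$.

In case (a), choose the discs so small that $A\ge\mu_jI$ in them. Write $(A\nabla v,\nabla v)=\sum_j(A\chi_j\nabla v,\chi_j\nabla v)$ and apply Proposition 5. In case (b), choose $c_\Omega=1/(2C_\Omega)$ and apply Proposition 4. In both cases (11) gives constants $\alpha,\mu>0$ such that, for small $h$,
$$B_h(v,v)\ge\alpha\|v\|_1^2-\mu\, m_h(v,v)\qquad(v\in S_h).\tag{12}$$
After eliminating $\phi_h$, the semi-discrete scheme is a linear system of ordinary differential equations. By (12), each fully discrete step is uniquely solvable if $\mu\tau\le\frac14$.

**Error equation.** Fix a trial pair and put $e=u_h-v$, so that $e(0)=0$. The second equations of (1) and (2) give
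$$V(\phi_h-\psi)=P(G-De),\qquad G=V(\phi-\psi)+D(u-v).\tag{13}$$
The first equations then give
$$m_h(\dot e,w)+B_h(e,w)=R(w)\qquad(w\in S_h),\tag{14}$$
where
$$
\begin{aligned}
R(w)={}&(\ell_h-\ell)(w)+\langle\dot u-\dot v,w\rangle+(\dot v,w-I^*w)+a(u-v,w)\\
&+(a-a_h)(v,w)-\langle\phi-\psi,w\rangle_\Gamma+(PG,w)_* .
\end{aligned}
$$
By (11), $\|R\|_{L^2(S_h')}+\|G\|_{L^2(H^{1/2})}\le C\mathcal R$, where $S_h$ carries the norm $\|\cdot\|_1$. Testing (14) with $e$ and using (12) and Gronwall's lemma gives
$$\|e\|_{L^\infty(L^2)}+\|e\|_{L^2(H)}\le C\mathcal R.\tag{15}$$

In the fully discrete case, put $e^n=e(t_n)$. The averages satisfy $\widehat e^{\,n}=e^n$, reproduce piecewise constants, and obey $\sum_n\tau_n\|\widehat g^{\,n}\|^2\le4\|g\|_{L^2}^2$. Hence (13) and (14) hold with $e,\dot e,G,R$ replaced by $e^n$, $(e^n-e^{n-1})/\tau_n$, $\widehat G^n$, $\widehat R^n$. Testing with $e^n$ yields
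$$(1-2\mu\tau_n)m_h(e^n,e^n)+\alpha\tau_n\|e^n\|_1^2\le m_h(e^{n-1},e^{n-1})+\alpha^{-1}\tau_n\|\widehat R^n\|_{S_h'}^2 .$$
The discrete Gronwall lemma bounds $\max_n\|e^n\|_0^2+\sum_n\tau_n\|e^n\|_1^2$ by $C\mathcal R^2$. This gives (15) again.

In both cases, (13) bounds $\phi_h-\psi$. The triangle inequality and the embedding $L^2(H)\cap H^1(H')\subset C([0,T];L^2)$ prove (4).

**The time derivative.** On quasi-uniform meshes, $\Pi$ is $H^1$-stable. For $y\in H$, define $Qy\in S_h$ by $m_h(w,Qy)=(w,y)$ for all $w\in S_h$. Then $d=Qy-\Pi y$ satisfies
$$m_h(d,d)=(d,\Pi y-I^*\Pi y)\le Ch\|d\|_0\|y\|_1 .$$
An inverse inequality gives $\|Qy\|_1\le C\|y\|_1$. By (14),
$$(\dot e,y)=m_h(\dot e,Qy)\le C\big(\|e\|_1+\|R\|_{S_h'}\big)\|y\|_1 .$$
The same holds on each time step, with $e^n$ and $\widehat R^n$. Thus $\|\dot e\|_{L^2(H')}\le C\mathcal R$.

**The number of added elements.** Starting from $\mathcal E$, bisect elements that violate (3) until none is left. A bisected element $F$ has $\delta^2h_{\min}<|F|\le h$ and $\operatorname{dist}(F,Z)<|F|/\delta$. The bisected elements with length in $(l/2,l]$ have disjoint interiors and lie within distance $l(1+1/\delta)$ of $Z$. So there are at most $C_\Omega/\delta$ of them. Summing over dyadic $l$ gives the stated bound. ∎

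Since $\mathcal R$ is the same as in [ES], every convergence rate deduced from it carries over. The hypothesis $\dot u\in L^2(L^2)$ in the semi-discrete rates of [ES] can also be weakened.

**Corollary 6.** Assume (a) or (b), with quasi-uniform triangulations. The semi-discrete solution converges in all four norms of Theorem 1 for all admissible data. For $0<s\le1$, the error is $O(h^s)$ if
$$u\in L^2(H^{1+s}),\quad\dot u\in L^2\big((H^{1-s})'\big),\quad\phi,\,g_2\in L^2(H^{s-1/2}(\Gamma)).$$

*Proof.* Take $v=\Pi u$, and let $\psi$ be the best approximation of $\phi$. An inverse inequality and $L^2$-stability give $h\|\Pi g\|_0\le Ch^s\|g\|_{(H^{1-s})'}$ for $s=0$ and $s=1$. Interpolation gives it for $0<s<1$. The other terms of $\mathcal R$ obey standard approximation estimates. Convergence without extra regularity follows by density. ∎

## 5. Proof of Theorem 2

Fix a corner $z$ with angle $\theta$, and put $\rho=1-\theta/\pi\in(-1,1)\setminus\{0\}$. We construct a finite mesh pattern at $z$ on which the discrete exterior form has negative determinant. We then insert it into a quasi-uniform mesh. Note that the sign of the determinant of a bilinear form does not depend on the basis.

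### 5.1 Corner patterns

A *pattern* consists of $N$ points on the two rays bounding the sector at $z$. They lie at distances in $(0,1]$ from $z$, with at least one on each ray. Together with $z$ they bound segments $E_1,\dots,E_N$.

Let $Y$ be the space of continuous functions on the rays that are affine on each $E_j$ and vanish from the two outermost points onwards. Let $X_{\rm loc}$ be the piecewise constants on these segments with total integral zero. Both spaces have dimension $N-1$. The single layer form is positive definite on $X_{\rm loc}$, so we may define $\psi_y\in X_{\rm loc}$ and $s_{\rm loc}$ by
$$\langle\xi,V\psi_y-y\rangle=0\quad(\xi\in X_{\rm loc}),\qquad s_{\rm loc}(y',y)=\langle\psi_y,Dy'\rangle .$$
These definitions are invariant under dilation about $z$, if densities are rescaled to preserve their integrals over the segments.

**Lemma 7.** There are two patterns with $\det s_{\rm loc}<0$ and $\det s_{\rm loc}>0$, respectively. On each ray, the two patterns have the same number of points.

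*Proof.* Identify $X_{\rm loc}'$ with $\mathbb R^N/\mathbb R\mathbf1$. Let $\mathsf M,\mathsf D:Y\to\mathbb R^N/\mathbb R\mathbf 1$ send $y$ to the segment means of $y$ and $Dy$, respectively. The matrix of $s_{\rm loc}$ is $\mathsf M^T\mathsf V^{-1}\mathsf D$ with $\mathsf V$ positive definite. So its determinant has the sign of $\det\mathsf M\det\mathsf D$.

The double layer kernel vanishes between points of the same ray. If $x$ lies at distance $d$ from $z$, and $y^\circ$ is the restriction of $y$ to the other ray, then
$$-2Ky(x)=\frac1\pi\int_0^\infty\frac{\sin\theta}{1-2t\cos\theta+t^2}\,y^\circ(td)\,dt .$$
This kernel is integrable, with total integral $\rho$.

Place the points $x_j$ at distances $\Lambda^{j-N}$, $1\le j\le N$, and let $E_j$ have outer endpoint $x_j$. Let $\Lambda\to\infty$ with the nodal values of $y$ fixed. Dominated convergence gives $4\mathsf D\to L_\rho$, where
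$$(L_\rho y)_j=y(\text{inner endpoint of }E_j)+y(x_j)+2\rho\,y(x_j^\circ).$$
Here $x_j^\circ$ is the last node on the other ray that is closer to $z$ than $x_j$ is; it may be $z$. Also $2\mathsf M=L_0$. It therefore suffices to find two orderings for which $\det L_\rho/\det L_0$ is negative and positive, and then to fix a large $\Lambda$.

*Alternating order.* Put the points alternately on the two rays. Write $y_j=y(x_j)$ and $y_{-1}=y_0=y(z)$. Then $y_{N-1}=y_N=0$ and
$$(L_\rho y)_j=y_{j-2}+2\rho y_{j-1}+y_j .$$
We compute $\det L_\rho$ as the determinant of the $N\times N$ matrix $[\mathbf1,L_\rho]$, with unknowns $y_0,\dots,y_{N-2}$. Let $\alpha_j$ be the cofactors of its first column. The first minor is triangular with unit diagonal, and the cofactor vector is orthogonal to the other columns. Thus
$$\alpha_1=1,\qquad\alpha_2=-1-2\rho,\qquad\alpha_{j+2}=-2\rho\alpha_{j+1}-\alpha_j .$$
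In terms of Chebyshev polynomials of the second kind, $\alpha_j=U_{j-1}(-\rho)-U_{j-2}(-\rho)$. Hence $\det L_\rho=\sum_j\alpha_j=U_{N-1}(-\rho)$.

Write $\rho=\sin\gamma$ with $0<|\gamma|<\pi/2$. For odd $N$, we have $\det L_0=\pm1$ and
$$\frac{\det L_\rho}{\det L_0}=\frac{\cos N\gamma}{\cos\gamma}.$$
Take the least odd $N$ with $N|\gamma|>\pi/2$. Then $N\ge3$ and $N|\gamma|<3\pi/2$, so the ratio is negative. For a right angle, $N=5$.

*Separated order.* In the pattern above, one ray carries a positive even number of points and the other an odd number. Keep these numbers, but place all points of the even ray first.

Suppose that $L_\rho y\in\mathbb R\mathbf1$. On the even ray $x_j^\circ=z$, so the sums of consecutive nodal values are constant. Hence $y(z)$ equals the outermost value, which is zero. On the odd ray, $x_j^\circ$ is the outermost point of the even ray. So all terms containing $\rho$ vanish, and the sums of consecutive values equal one common constant on both rays. The odd ray has zero values at both ends, which forces this constant to be zero. Thus $y=0$.

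So $L_\rho$ is invertible for every real $\rho$, and $\det L_\rho/\det L_0>0$ by continuity. ∎

### 5.2 Inserting a pattern

Let $\mathcal T_h^0$ be the uniform refinements of a fixed triangulation with at least two triangles at $z$. Let $\sigma>0$ be small. Insert a pattern, scaled by $\sigma h$, on $\Gamma$. On each interior edge at $z$, insert the point at distance $\sigma h$ from $z$.

Call these interior points and the two outermost pattern points the *rim nodes*. Call $z$ and the other pattern points the *inner nodes*.

Each old triangle $zx_1x_2$ at the corner now has rim nodes $x_1',x_2'$. Join them, and split the remaining quadrilateral by a diagonal. If the side $zx_1'$ contains further pattern points, join them to $x_2'$, and likewise for the other side. This defines a conforming refinement $\mathcal T_h$ of $\mathcal T_h^0$. For fixed $\sigma$ the family is shape-regular and quasi-uniform, because the modified patches are dilates of one another.

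We identify $Y$ with the span of the hat functions at the inner nodes. These are supported in $|x-z|\le\sigma h$. Write $|v|$ for the Euclidean norm of the nodal vector; then $\|y\|_1\simeq|y|$ on $Y$. Below, $O(\cdot)$ and $o(1)$ refer to $\sigma\to0$ with the pattern fixed, and are **uniform in $h$**.

**Lemma 8.** We have $\|v\|_*^2\le C|\log\sigma|\,|v|^2$ for $v\in S_h$. Moreover,
$$s_h(v,y)=\langle\psi_y,Dv\rangle+o(1)\|v\|_*|y|\qquad(v\in H^{1/2}(\Gamma),\ y\in Y).\tag{16}$$
In particular, $s_h=s_{\rm loc}+o(1)$ on $Y\times Y$.

*Proof.* Apply $\|v\|_*^2\le C\|v\|_{L^2(\Gamma)}\|v\|_{H^1(\Gamma)}$ separately to the part of $v$ belonging to the inner nodes and to the part belonging to the old nodes other than $z$. Each contributes at most $C|v|^2$. The two remaining boundary hat functions $\varphi$ satisfy, in arclength,
$$\int_\Gamma|\varphi(s+t)-\varphi(s)|^2\,ds\le C\min\{t^2/(\sigma h),\,|t|,\,h\}.$$
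Integration against $dt/t^2$ gives $\|\varphi\|_*^2\le C|\log\sigma|$. This proves the first claim.

Let $\chi$ equal $1$ for $|x-z|\le\sigma h$, equal $0$ for $|x-z|\ge\sqrt\sigma h$, and be affine in $\log|x-z|$ in between. Then
$$\|\chi\|_*^2\le C\|\chi\|_1^2\le C/|\log\sigma| .$$

Let $|y|=1$. By the definition of $\psi_y$, the function $y-V\psi_y$ has the same mean $m=O(1)$ on all pattern segments. Since $\psi_y$ has integral zero,
$$|V\psi_y(x)|\le C\min\{1,\sigma h/|x-z|\}.$$
The edge means of $y-V\psi_y-m\chi$ are therefore:

- zero on the pattern segments;
- $O(\sqrt\sigma)$ on the two adjacent edges;
- $O(\sigma/n)$ on the $n$-th edge beyond these, in either direction.

By (8), $\|P(y-V\psi_y-m\chi)\|_*=O(\sqrt\sigma)$. Since $PV\psi_y=V\psi_y$, we obtain $\|Py-V\psi_y\|_*=o(1)$. This gives (16). ∎

### 5.3 Proof of (i)

Use the pattern with negative determinant. Put $\zeta=\sigma^{-3/2}h^{-2}$. Split the nodal matrix of $s_h+\zeta m_h$ into blocks for the inner nodes and for all other nodes.

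On a triangle $\Delta$, the element matrix of $m_h$ is $\frac{|\Delta|}{108}(15I+7\,\mathbf1\mathbf1^T)$, whatever the shape of $\Delta$. The triangles at inner nodes have area $O(\sigma^2h^2)$. Every other node belongs to a triangle of area at least $\sigma h^2/C$. Hence the blocks of $\zeta m_h$ that involve inner nodes are $O(\sigma^{1/2})$, and its remaining block is at least $\sigma^{-1/2}I/C$.

By Lemma 8, the matrix of $s_h$ has norm $O(|\log\sigma|)$. For small $\sigma$, the block of $s_h+\zeta m_h$ at the other nodes thus has positive definite symmetric part. So its determinant is positive, and its inverse has norm $O(\sigma^{1/2})$. The Schur complement on $Y$ is
$$s_{\rm loc}+o(1)+O(\sigma^{1/2}|\log\sigma|^2).$$
Now fix a sufficiently small $\sigma$. Then $s_h+\zeta m_h$ has negative determinant, and its inverse is bounded uniformly in $h$.

The nodal matrix of $a_h$ has boundedly many nonzero entries in each row and column. Each is bounded by $C_\sigma(\|A\|_\infty+h\|b\|_\infty+h^2\|c\|_\infty)$. For small $\varepsilon_0$ and $h$, it follows that
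$$\det(B_h+\zeta m_h)<0 .$$
The determinant of $B_h+\zeta'm_h$ is positive for large $\zeta'$. So it vanishes at some $\zeta_h>\zeta\ge h^{-2}$. A null vector $y_h$ gives the solution $e^{\zeta_ht}y_h$.

Normalize $\|y_h\|_0=1$. On each triangle, choose an affine multiple of a scaled smooth bump with the same affine moments as $y_h$. This gives $u_h^0\in C^\infty(\overline\Omega)$ with $\Pi u^0_h=y_h$ and $\|u^0_h\|_{C^n}\le C_nh^{-n-1}$ for every $n$. The corresponding discrete solutions grow faster than any power of $1/h$. Hence the solution maps $C^\infty(\overline\Omega)\to L^2(L^2)$ are not equicontinuous. The Banach–Steinhaus theorem yields a single $u^0$ on which they are unbounded. ∎

### 5.4 Proof of (ii)

After eliminating $\phi_h$, the stationary form is $B_h(v,w)=\varepsilon(\nabla v,\nabla w)+s_h(v,w)$. Since $V$ is elliptic, uniform inf-sup stability of the coupled system is equivalent to that of $B_h$ in $\|\cdot\|_1$.

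Let $a_{\rm loc}$ be the Dirichlet form on $Y$, which does not depend on $\sigma$ or $h$. Decrease $\varepsilon_0$ so that $\det(\varepsilon a_{\rm loc}+s_{\rm loc})$ has the sign of $\det s_{\rm loc}$ for both patterns and all $\varepsilon\le\varepsilon_0$. Fix such an $\varepsilon$.

A superscript $0$ will refer to $\mathcal T_h^0$. If the inf-sup constants of $B_h^0$ have lower limit zero, we are done. So assume that they are bounded below for small $h$.

*A splitting of $S_h$.* Insert either pattern. Let $J$ be spanned by the hat functions at all rim nodes but one. Consecutive rim nodes are at distance $\simeq\sigma h$ and share a triangle of area $\simeq\sigma h^2$. Therefore
$$\|\nabla w\|_0^2\ge|w|^2/(C\sigma)\qquad(w\in J).$$
For $w\in J$ we also have $\|w\|_0+\|\nabla w\|_{L^1}\le Ch|w|$. For $v\in S_h^0$ we have $\|\nabla v\|_\infty\le Ch^{-1}\|v\|_1$. Together with scaling on the support of $y\in Y$, this gives
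$$|(\nabla v,\nabla y)|\le C\sigma\|v\|_1|y|,\qquad|(\nabla v,\nabla w)|\le C\|v\|_1|w|,\qquad|(\nabla y,\nabla w)|\le C|y||w| .$$
On $Y$ and $J$, moreover, $\|\cdot\|_0=o(1)\|\cdot\|_1$. Thus the three spaces are orthogonal up to $o(1)$, both in $H$ and for the Dirichlet form. Counting dimensions gives $S_h=S_h^0\oplus Y\oplus J$.

*The form $s_h$ in this splitting.* By Lemma 8, $\|w\|_*=o(1)\|w\|_1$ on $J$. So all blocks of $s_h$ involving $J$ are $o(1)$.

Let $v\in S_h^0$ with $\|v\|_1=1$, and put $q=v-P^0v$. We use (7), the mapping properties of $V$ and $K$, and the standard inverse inequality $\|\psi\|_{L^2}\le Ch^{-1/2}\|\psi\|_{H^{-1/2}}$ on $X_h^0$. They show that $q$ and $Dv$ have $H^1(\Gamma)$-norm $O(h^{-1/2})$. Hence, near $z$,
$$|q(x)-q(z)|+|Dv(x)-Dv(z)|\le C(|x-z|/h)^{1/2}.$$
Since $\psi_y$ has integral zero and $L^1$-norm $O(|y|)$, (16) gives $s_h(v,y)=o(1)|y|$.

The function $q$ has mean zero on every old edge, so $q(z)=O(1)$. With $\chi$ as in Lemma 8, $q-q(z)\chi$ has means $O(\sqrt\sigma)$ on the $N+2$ new boundary edges and zero means elsewhere. By (8), $\|Pv-P^0v\|_*=\|Pq\|_*=o(1)$. Thus $s_h=s_h^0+o(1)$ on $S_h^0\times S_h^0$.

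*Conclusion.* Take $H$-orthonormal bases in $S_h^0$ and $J$, and the nodal basis in $Y$. The matrix of $B_h$ differs by $o(1)$ in operator norm from a uniformly bounded block triangular matrix with diagonal blocks
$$B_h^0,\qquad\varepsilon a_{\rm loc}+s_{\rm loc},\qquad\varepsilon I .$$
These blocks have uniformly bounded inverses. So for one small fixed $\sigma$ and all small $h$, $\det B_h$ has opposite signs for the two patterns.

Move the points linearly from one pattern to the other, preserving their order on each ray. The intermediate meshes are shape-regular and quasi-uniform with common constants, and $\det B_h$ varies continuously. For every small $h$, one of these meshes therefore has a singular coupling matrix. ∎

## References

[Co] M. Costabel, Boundary integral operators on Lipschitz domains: elementary results, *SIAM J. Math. Anal.* 19 (1988), 613–626.

[EES] H. Egger, C. Erath, R. Schorr, On the non-symmetric coupling method for parabolic-elliptic interface problems, arXiv:1711.08487.

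[EOS] C. Erath, G. Of, F.-J. Sayas, A non-symmetric coupling of the finite volume method and the boundary element method, *Numer. Math.* 135 (2017), 895–922.

[ES] C. Erath, R. Schorr, Stable non-symmetric coupling of the finite volume and the boundary element method for convection-dominated parabolic-elliptic interface problems, arXiv:1805.05142.

[Fe] M. Ferrari, Developments on the stability of the non-symmetric coupling of finite and boundary elements, *Comput. Methods Appl. Math.* 23 (2023), 373–388.

[FS] Z. Fu, F.-J. Sayas, Coupling of HDG with a double-layer potential BEM, arXiv:1212.2128.

[JN] C. Johnson, J.-C. Nédélec, On the coupling of boundary integral and finite element methods, *Math. Comp.* 35 (1980), 1063–1079.

[Mc] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

[OS] G. Of, O. Steinbach, Is the one-equation coupling of finite and boundary element methods always stable?, *ZAMM* 93 (2013), 476–484.

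[PP] K.-M. Perfekt, M. Putinar, The essential spectrum of the Neumann–Poincaré operator on a domain with corners, *Arch. Ration. Mech. Anal.* 223 (2017), 1019–1033.

[Sa] F.-J. Sayas, The validity of Johnson–Nédélec's BEM–FEM coupling on polygonal interfaces, *SIAM J. Numer. Anal.* 47 (2009), 3451–3463.

[St] O. Steinbach, A note on the stable one-equation coupling of finite and boundary elements, *SIAM J. Numer. Anal.* 49 (2011), 1521–1531.

[Ve] G. Verchota, Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains, *J. Funct. Anal.* 59 (1984), 572–611.

[We] W. L. Wendland, On asymptotic error estimates for combined BEM and FEM, in *CISM Courses and Lectures* 301, Springer, 1988.
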